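\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Optimal Control of Squeezed States in a Heat Bath}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine how far the position of an oscillator coupled to a string can be squeezed by $N$ pulses of total area $\Lambda$. For strong pulses and $N\ge2$ the least quantum variance is
\[
\frac{\hbar\gamma}{\pi M\Lambda^2}\Big[\tfrac12\ln_{N-1}L+\ln_NL+O(1)\Big],
\]
where $M$ is the mass, $\gamma$ the damping rate, $\ln_k$ the $k$-fold logarithm, and $L$ measures the noise left by one pulse. The error is uniform in $N$ and in the temperature. We also treat the classical problem, and the quantum problem at zero temperature for arbitrarily weak damping.
\end{abstract}

\section{Introduction}

In this paper we study pulsed squeezing in a heat bath as a problem of optimal control. A short pulse which changes the spring constant of an oscillator can bring its position variance below the ground state value, as in the phonon experiments of Garrett et al. [1997]. Bloch and Rojo [2000] computed the variance after one pulse for an oscillator attached to a string, the model of Lamb [1900], and showed how the squeezing decays. They also noted that without dissipation the classical and quantum variances have the same form.

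Sequences of controls have been studied extensively, see for example Janszky and Adam [1992] and Galve and Lutz [2009] for frequency jumps, and Leibscher and Averbukh [2002] and Bloch and Rojo [2003] for pulses. With a quantum bath, Zerbe and H\"anggi [1995] solved the periodically driven oscillator, and Schmidt et al. [2011] optimized the drive numerically for cooling.

Limits on such controls have been obtained recently. Marocco, Moore and Carney [2026] find the level at which a given sequence of jumps saturates under decoherence. Massel [2026] bounds steady state squeezing in time-invariant Markovian networks. Odajima et al. [2026] bound the kinetic temperature of a classical particle under any bounded stiffness control. As far as we know, the optimum over all pulse sequences has not been found for a quantum oscillator with the exact noise of its bath.

Here we find this optimum for strong pulses in the Lamb model, with no Markov, rotating wave or weak coupling approximation. We prove lower bounds for arbitrary pulse times and signs, and match them by explicit sequences in which all pulses stiffen the spring.

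The main result is Theorem 2. Each further pulse replaces the excess noise by its logarithm, until a floor of order $\hbar\gamma/M\Lambda^2$ is reached. Classically each further pulse takes only a cube root (Theorem 1), so dissipation separates the two problems. In the last section we follow the quantum optimum all the way to the isolated oscillator (Theorem 3).

\section{The Control Setting}

We consider an oscillator of mass $M$ and frequency $\omega_0$. The string exerts a friction of rate $\gamma>0$ and a fluctuating force $F$, and the control enters bilinearly:
\begin{equation}
\ddot q+\gamma\dot q+\Big(\omega_0^2+\sum_{j=1}^N\lambda_j\delta(t+s_j)\Big)q=\frac FM,
\qquad \sum_j|\lambda_j|\le\Lambda .
\end{equation}
The system starts in equilibrium at temperature $\Theta\ge0$ and is observed at $t=0$. The pulses are numbered backward in time, $0<s_1<\dots<s_N$, and we put $s_0=0$, $s_{N+1}=\infty$. We denote by $V_N$ the infimum of $\langle q^2(0)\rangle$ over all such times and real strengths.

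\medskip\noindent{\bf The variance.}
Call a solution of $f''+\gamma f'+\omega_0^2f=0$ \emph{free}. Let $h_0$ be the free solution with $h_0(0)=0$, $h_0'(0)=1$, extended by zero to negative times. Write $\hat f(\omega)=\int fe^{i\omega s}ds$. We use the standard equilibrium properties of the uncontrolled position $q_e$ (see Ford, Lewis and O'Connell [1988]). It has mean zero, $[q_e(t),q_e(t')]=-(i\hbar/M)h_0(t-t')$ for $t\ge t'$, and its symmetrized correlation is
\[
\frac{\hbar\gamma}{\pi M}\int_0^\infty\omega\coth\frac{\hbar\omega}{2k_B\Theta}\,|\hat h_0|^2\cos\omega(t-t')\,d\omega .
\]
In the interaction picture pulse $j$ is the unitary $\exp(-iM\lambda_jq_e^2(-s_j)/2\hbar)$. It changes $q_e(t)$, for $t>-s_j$, into $q_e(t)-\lambda_jh_0(t+s_j)q_e(-s_j)$. Applying the pulses in turn we find
\[
q(0)=\sum_{j=0}^N\alpha_jq_e(-s_j),\qquad h(s):=\sum_{j=0}^N\alpha_jh_0(s-s_j),
\]
with $\alpha_0=1$ and $\alpha_j=-\lambda_jh(s_j)$. Thus $h(0)=0$, $h'(0)=1$, the function $h$ is free between pulses, and $h'$ jumps by $-\lambda_jh(s_j)$ at $s_j$. Since $\hat h=\hat h_0\sum\alpha_je^{i\omega s_j}$, we have exactly
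\begin{equation}\label{var}
\langle q^2(0)\rangle=\frac{\hbar\gamma}{\pi M}E,\qquad
E=\int_0^\infty\omega\coth\frac{\hbar\omega}{2k_B\Theta}\,|\hat h|^2d\omega .
\end{equation}

\medskip\noindent{\bf Conventions.}
Fix any $\beta\ge1$ and assume $\gamma\le\beta\omega_0$, which allows overdamping. The positive constants $c,C,\Lambda_0$, and those implied by $O$ and $\asymp$, depend only on $\beta$ unless we say otherwise. Outside the statements of theorems we set $\omega_0=1$, and we take $\Lambda\ge\Lambda_0$ with $\Lambda_0$ large. We write $\ln_0x=x$ and $\ln_{k+1}x=\ln\max(1,\ln_kx)$. Note that $\ln_k(Cx)\le\ln_kx+\ln C$ for $k,C\ge1$.

For a free solution put $v=(f,f')$ and $G=f^2+(f'+\gamma f)^2\asymp|v|^2$. Then $(|v|^2)'=-2\gamma f'^2$ and $G'=-2\gamma f^2$, whence
\begin{equation}\label{free1}
\int_s^\infty|v|^2\le\frac C\gamma|v(s)|^2,\qquad |v(s+t)|\ge e^{-\gamma t}|v(s)| .
\end{equation}
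As $G$ decreases, $tG(s+t)\le CG(s)/\gamma$. So $G$ halves within a time $D/\gamma$, where $D$ depends only on $\beta$, and
\begin{equation}\label{free2}
\int_s^{s+D/\gamma}f^2\ge\frac c\gamma|v(s)|^2 .
\end{equation}
We write $v_j=(h(s_j),h'(s_j+))$.

\medskip\noindent{\bf A bound for all controls.}
Here we follow the usual proof of Lyapunov's inequality. Let $\phi''+(1+\sum|\lambda_j|\delta(s-s_j))\phi=0$ with $\phi(0)=0$, $\phi'(0)=1$. While $\phi$ is positive it is concave, so $\phi\le s$. Its integral equation then gives $\phi\ge s-s^3/6-\Lambda s^2/4$, and Sturm comparison gives $e^{\gamma s/2}h\ge\phi$. Hence, for any values of the parameters,
\begin{equation}\label{floor}
h(s)\ge s(1-\Lambda's/4)\quad\text{for }0\le s\le4/\Lambda',\qquad\Lambda'=\Lambda+2\gamma+2 .
\end{equation}

\medskip\noindent{\bf Broken lines.}
We remove the spring and the friction by a Liouville transformation. Put $g=h_0'$ and $\theta=h_0/g$, so that $\theta'=1+\gamma\theta+\theta^2$. Choose $s_*\in(0,1]$, depending only on $\beta$, such that $\frac12\le g\le1$ and $1\le\theta'\le2$ on $[0,s_*]$. On this interval $g$, $\theta'$ and $\theta/s$ are all $1+O(s)$. Given $\sigma\ge1$, define $y$ by
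\[
h(s)=\sigma^{-1}g(s)y(x),\qquad x=\sigma\theta(s),\qquad 0\le s\le s_* .
\]
Then $h'=g\theta'y'+g'y/\sigma$, and
\begin{equation}\label{dict}
\sigma^2h^2\frac{ds}s=(1+O(s))\,y^2\frac{dx}x,\quad
\sigma^3h^2ds\asymp y^2dx,\quad
h^2+h'^2\asymp\frac{y^2}{\sigma^2}+y'^2 .
\end{equation}
The function $y$ is continuous and piecewise linear, and $y=x$ up to its first corner. The corners are at $x_j=\sigma\theta(s_j)$. If $y_j=y(x_j)$ and $p_j$ is the slope to the right of $x_j$, then
\begin{equation}\label{jump}
p_0=1,\qquad p_j=p_{j-1}-\mu_jy_j,\qquad \mu_j=\lambda_j/(\sigma\theta'(s_j)) .
\end{equation}

For lower bounds we always take $\sigma=\Lambda$, so that $\sum|\mu_j|\le1$. We may insert corners with $\mu_j=0$, and in particular count the end of an interval as a corner. Put
\[
\ell_j=x_{j+1}-x_j,\qquad n_j=|y_j|+|p_j|,\qquad P_j=\prod_{k\le j}(2+x_k).
\]
From $|p_j|\le n_{j+1}$ and $|y_j|\le|y_{j+1}|+\ell_j|p_j|$ we get
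\begin{equation}\label{n}
n_1\ge1,\qquad n_j\le(2+\ell_j)n_{j+1},\qquad n_j\ge1/P_j .
\end{equation}

For upper bounds we use \emph{zigzags}. Given corners $1=x_1<\dots<x_N$ and heights $1=H_1\ge\dots\ge H_N>0$, put $y_j=(-1)^{j-1}H_j$ and $p_N=0$. Then $|p_j|\le2H_j/\ell_j$ and $\mu_j=(|p_{j-1}|+|p_j|)/H_j>0$, so
\begin{equation}\label{cost}
\sum_j\mu_j\le1+4\sum_{j<N}\frac{H_j}{\ell_jH_{j+1}} .
\end{equation}
If $x_N\le\sigma s_*$, the zigzag is realized by the positive pulses $\lambda_j=\sigma\theta'(s_j)\mu_j$. In that case $1/(2\sigma)\le s_N\le x_N/\sigma$, and $h=y_Ng/\sigma$ for all $s\ge s_N$.

\section{Classical Squeezing of the Damped Oscillator}

In this section $F$ is white noise and $\Theta>0$. The limit $\hbar\to0$ of (\ref{var}) is
\[
\langle q^2(0)\rangle=\frac{2\gamma k_B\Theta}{M\Lambda^3}I,\qquad I=\Lambda^3\int_0^\infty h^2ds .
\]
We assume $\Lambda\ge1/\gamma$ and put $\rho=\Lambda/\gamma\le\Lambda^2$.

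Consider first an arbitrary control, and let $R=\Lambda\theta(s_*)\ge s_*\Lambda$. By (\ref{floor}) and (\ref{dict}) the number $K=CI$ satisfies $K\ge1$ and $\int_0^Ry^2dx\le K$. A linear piece with $\ell_j\ge2$ contributes at least
\[
\max(\ell_jy_j^2/4,\ \ell_j^3p_j^2/12)\ge\ell_jn_j^2/16 .
\]
Set $B=18K$ and $z_j=B/\min(1,n_j)^2$. Then $2+\ell_j\le z_j$ for every piece, and (\ref{n}) gives $z_1=B$ and $z_{j+1}\le z_j^3$. Since also $x_1^3\le3K$, all corners in $(0,R]$ obey
\[
z_j\le B^{3^{j-1}},\qquad x_j\le2B^{3^{j-2}} .
\]
If $s_N\ge s_*$, we count $R$ as the $N$th corner and obtain $\rho\le CR^3\le CB^{3^{N-1}}$. If $s_N<s_*$, then (\ref{free2}) and (\ref{dict}) give $K\ge c\rho n_N^2$, so $\rho\le Cz_N\le CB^{3^{N-1}}$ again. Thus
\[
I\ge cw,\qquad w=\rho^{3^{1-N}} .
\]

We now attain this bound. Suppose $w\ge2$, put $w_j=w^{3^{j-1}}$, and take the zigzag with $\ell_j=2^{j+1}w_j$ and $H_j^2=4^{1-j}w/w_j$. Then
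\[
\frac{H_j}{\ell_jH_{j+1}}=2^{-j},\qquad H_j^2\ell_j=2^{3-j}w,\qquad H_N^2\rho\le w .
\]
By (\ref{cost}), $\sum\mu_j\le5$, so $\sigma=\Lambda/10$ respects the bound on the area. Since $2^{N-1}\le\log_2\rho$, we have $x_N\le2^{N+1}\rho^{1/3}\le C\Lambda^{2/3}\ln\Lambda\le\sigma s_*$. Therefore, by (\ref{free1}) and (\ref{dict}),
\[
I\le C\Big(1+\sum_{j<N}H_j^2\ell_j+H_N^2\rho\Big)\le Cw .
\]
If $w<2$, we use only the largest number of pulses for which the corresponding $w$ is at least $2$. That value is below $8$, so $I\le C$. We have proved the following.

\begin{theorem}
If $\Lambda\ge\max(\Lambda_0\omega_0,\omega_0^2/\gamma)$, then uniformly in $N\ge1$ the classical optimum is
\[
V_N\asymp\frac{\gamma k_B\Theta}{M\Lambda^3}\Big(\frac\Lambda\gamma\Big)^{3^{1-N}} .
\]
\end{theorem}

\section{Squeezing of the Damped Quantum Oscillator}

For the quantum problem we define
\begin{equation}\label{L}
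\nu=\omega_0\coth\frac{\hbar\omega_0}{2k_B\Theta},\qquad
L=\ln\frac\Lambda{\omega_0}+\frac{\pi\nu}{2\gamma}.
\end{equation}
We shall assume $\Lambda\ge\nu L$ when we optimize. For a given oscillator and temperature this holds for all large $\Lambda$.

\medskip\noindent{\bf The variance in the time domain.}
Put $a=\pi k_B\Theta/\hbar$, so that $\nu\asymp1+a$, and let $\kappa(r)=a^2/\sinh^2ar\le1/r^2$. Zero temperature is included as the limit $a\to0$. The standard integral
\[
\omega\coth\frac{\pi\omega}{2a}=\frac{2a}\pi+\frac2\pi\int_0^\infty\kappa(r)(1-\cos\omega r)\,dr
\]
and Plancherel's theorem, with $h=0$ for $s<0$, give
\begin{equation}\label{time}
E=\int_0^\infty a(1+\coth as)h^2ds+\iint_{0<s<t}\kappa(t-s)(h(t)-h(s))^2ds\,dt .
\end{equation}
The weight in the first term lies between $1/s+a$ and $1/s+2a$.

Call the interval $(s_j,s_{j+1})$ \emph{long} if its length is at least $1+D/\gamma$. The last interval is always long. For any long interval we claim that
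\begin{equation}\label{low}
E\ge\int_0^\infty h^2\frac{ds}s+c\frac\nu\gamma|v_j|^2 .
\end{equation}
For $a\ge1$ this follows from the term $a\int h^2$ and (\ref{free2}). For $a<1$ we use the double integral, where $\kappa(r)\ge c/r^2$ for $r\le1$. The difference $h(s+r)-h(s)$ is a free solution with initial data $(e^{r\mathcal A}-1)v_j$, where $\mathcal A$ is the matrix of the free equation. Since $\det\mathcal A=1$ and $\|\mathcal A\|\le C$, these data have norm at least $cr|v_j|$ for $r\le c$. Applying (\ref{free2}) and integrating over such $r$ proves the claim.

In the other direction we have
\begin{equation}\label{up}
E\le\int_0^\infty h^2\frac{ds}s+C\int_0^\infty\big(\min(s,1)h'^2+\nu h^2\big)ds .
\end{equation}
To see this, split the double integral in (\ref{time}). Pairs with $t-s\ge1$ give at most $4\int h^2$. For pairs with $t\le2$ use $(h(t)-h(s))^2\le\ln(t/s)\int_s^trh'^2dr$ and
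\[
\iint_{0<s<r<t}\frac{\ln(t/s)}{(t-s)^2}\,ds\,dt=\frac{\pi^2}3 .
\]
The remaining pairs have $s>1$ and $t-s<1$. By the Schwarz inequality they give at most $\int_1^\infty h'^2$.

\medskip\noindent{\bf The pulse sequence.}
For a zigzag and $\sigma\ge2$, inserting (\ref{dict}) and (\ref{free1}) in (\ref{up}) gives
\begin{equation}\label{zig}
\begin{split}
\sigma^2E\le{}&(1+Cs_N)\int_0^{x_N}y^2\frac{dx}x+C\int_0^{x_N}xy'^2dx+C(1+\nu s_N)\\
&+CH_N^2(\ln\sigma+\nu/\gamma).
\end{split}
\end{equation}
Here the first line comes from $s\le s_N$, where $|y|\le1$, and the second from $s\ge s_N$. For $N=1$ and $\sigma=\Lambda/2$ we obtain $\Lambda^2E\le CL$.

Let $N\ge2$. For a large number $A$ put $X_j=\ln_{N-j}A$, and suppose that $X_1$ exceeds a large constant $X_*$. Then $X_{j+1}=e^{X_j}$ and $X_N=A$. Choose
\begin{equation}\label{design}
x_2=X_1X_2^{1/2},\quad H_2=X_2^{-1/2};\qquad
x_j=X_j^{3/4},\quad H_j=X_j^{-2/3}\quad(j\ge3).
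\end{equation}
We have $\ell_j\ge x_{j+1}/2$, $x_N\le A^{3/4}$ and $H_N^2A\le1$. Moreover
\begin{align*}
\sum_j\mu_j&\le1+\frac8{X_1}+8\sum_{j\ge3}X_j^{-1/12}\le1+\frac C{X_1},\\
\int_0^{x_N}y^2\frac{dx}x&\le\frac12+\sum_{j<N}H_j^2\ln x_{j+1}\le\tfrac12X_1+\ln X_1+C,\\
\int_0^{x_N}xy'^2dx&\le\frac12+8\sum_jH_j^2\le C .
\end{align*}
The sums converge uniformly in $N$ because of the growth of $X_j$.

Now take $A=L$. For any $\sigma\in[\Lambda/2,\Lambda]$ we have $\nu s_N\le2L^{-1/4}\le C/X_1$, so the total area is at most $\sigma(1+C_1/X_1)$. We fix $X_*\ge C_1$ and set $\sigma=\Lambda/(1+C_1/X_1)$. Then (\ref{zig}) yields
\begin{equation}\label{upper}
\Lambda^2E\le(1+C/X_1)^3\big(\tfrac12X_1+\ln X_1+C\big)\le\tfrac12\ln_{N-1}L+\ln_NL+C .
\end{equation}
If $\ln_{N-1}L\le X_*$, we use only the largest number of pulses for which $X_1>X_*$. That number is at least two because $\Lambda_0$ is large, and it has $X_1\le e^{X_*}$. So the final bound in (\ref{upper}) holds for every $N\ge2$.

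\medskip\noindent{\bf Estimates for an arbitrary broken line.}
Let $\sum|\mu_j|\le1$, let $K\ge1$, and put $Z=e^{2K}/K^2$. Write $J_j$ for the integral of $y^2/x$ over $[x_j,x_{j+1}]$, on which $y=b_j+p_jx$. Minimizing $J_j$ over the slope, and $\int y^2dx$ over the intercept, gives respectively
\begin{equation}\label{piece}
J_j\ge b_j^2\Big(\ln\frac{x_{j+1}}{x_j}-2\Big),\qquad
J_j\ge\frac{p_j^2\ell_j^3}{12x_{j+1}} .
\end{equation}
Since $y_j^2\le2b_j^2+2p_j^2x_j^2$, it follows that
\begin{equation}\label{piece2}
J_j\ge c\big(y_j^2\ln x_{j+1}+p_j^2x_{j+1}^2\big)\qquad\text{if }x_{j+1}\ge(2+x_j)^8 .
\end{equation}
On the first piece $\mu_1x_1=1-p_1$ and $\mu_1b_1=(1-p_1)^2$. Hence for $p_1\ne1$
\begin{equation}\label{first}
\ln(x_2/x_1)-2\le\mu_1^2(1-p_1)^{-4}J_1 .
\end{equation}

\emph{One corner.} Suppose $\int_0^{x_2}y^2dx/x\le K$. Then $x_1^2\le2K$. If $x_2<2x_1$ or $|p_1|\ge1/20$, then (\ref{piece}) gives $x_2\le C\sqrt K$. Otherwise (\ref{first}) gives $\ln(x_2/x_1)\le2+1.23K$. In all cases
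\begin{equation}\label{one}
x_2\le Ce^{5K/4}.
\end{equation}

\emph{Two corners.} This step fixes both coefficients of the final result. We claim that for $A>0$
\begin{equation}\label{two}
\int_0^{x_2}y^2\frac{dx}x+Ay_2^2+A^2p_2^2\le K\quad\Longrightarrow\quad A\le CZ .
\end{equation}
We may suppose $A\ge512K^3$. Put $\eta=Ay_2^2\le K$ and $d=1-|\mu_1|$, so that $|\mu_2|\le d$. By (\ref{jump}),
\begin{equation}\label{slope}
|p_1|\le\frac{\sqrt K}A+d\sqrt{\frac\eta A}
\le\frac{1+dK}K\sqrt{\frac{1+\eta}A}\le\frac1{8K}.
\end{equation}
Thus $y_1=x_1\ge7/8$, while $|y_2|\le\sqrt{K/A}<x_1/2$. The line has to descend from $y_1$ to $y_2$, so $|p_1|x_2\ge x_1/2$. Using this in (\ref{first}), together with $J_1\le K-\eta$, we find
\[
\ln\frac1{|p_1|}-3\le(1-d)(K-\eta)\Big(1+\frac1K\Big)\le K-\frac\eta2-\frac{dK}2+1 .
\]
The middle bound in (\ref{slope}) now gives
\[
\tfrac12\ln A\le K-\ln K+4+\Big[\ln(1+dK)-\frac{dK}2\Big]+\tfrac12\big[\ln(1+\eta)-\eta\big].
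\]
The first bracket is less than $1$ and the second is not positive. This proves (\ref{two}).

\emph{Many corners.} Suppose $\int_0^Ry^2dx/x\le K$, and consider the corners in $(0,R]$. Either $x_{j+1}<P_j^8$, or (\ref{piece2}) and (\ref{n}) give $\ln x_{j+1}\le CKP_j^2$. In both cases $\ln P_{j+1}\le CKP_j^2$. For a large enough constant $C_2$, the numbers $W_j=C_2KP_j^2$ therefore satisfy
\[
\ln W_{j+1}\le W_j .
\]
By (\ref{one}), $\ln W_2\le CK$. Also $\ln W_3\le CZ$. This is clear if $x_3<(2+x_2)^8$, and otherwise it follows from (\ref{piece2}) and (\ref{two}) with $A=c\ln x_3$. Iterating, with constants independent of $j$, we obtain
\begin{equation}\label{tower}
\ln_{j-1}W_j\le CK\quad(j\ge2),\qquad \ln_{j-2}W_j\le CZ\quad(j\ge3).
\end{equation}

\medskip\noindent{\bf Optimality.}
Take any control with $N\ge2$ pulses. We shall prove
\begin{equation}\label{lower}
\Lambda^2E\ge\tfrac12\ln_{N-1}L+\ln_NL-C ,
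\end{equation}
and so may assume $\Lambda^2E\le2\ln L$. Put $\bar s=\Lambda^{-1/4}$ and $R=\Lambda\theta(\bar s)\ge\Lambda^{3/4}$. As $L\le\Lambda$, we have $\bar s\Lambda^2E\le C$. Hence (\ref{low}) and (\ref{dict}) give, with $K=\Lambda^2E+C\ge1$,
\begin{equation}\label{budget}
\int_0^Ry^2\frac{dx}x+c\frac\nu\gamma\big(y_N^2+\Lambda^2p_N^2\big)\le K ,
\end{equation}
where the second term is omitted if $s_N\ge\bar s$. We show in three cases that $\ln_{N-2}L\le CZ$.

\begin{enumerate}
\item Let $s_N\ge\bar s$, and count $R$ as the $N$th corner. If $N=2$, (\ref{one}) gives $L\le R^{4/3}\le Ce^{5K/3}\le CZ$. If $N\ge3$, then $L\le R^2\le W_N$ and (\ref{tower}) applies.
\item Let $s_N<\bar s$ and $\ln\Lambda\ge L/2$, and count $R$ as corner $N+1$. Then $L\le2\ln W_{N+1}$ and (\ref{tower}) applies.
\item Let $s_N<\bar s$ and $\ln\Lambda<L/2$, so that $\nu/\gamma\ge L/\pi$. The second term of (\ref{budget}) is at least $Ay_N^2+A^2p_N^2$ with $A=cL$. If $N=2$, (\ref{two}) applies. If $N\ge3$, (\ref{n}) gives $L\le CW_N$ and (\ref{tower}) applies.
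\end{enumerate}

Taking a logarithm we get $\ln_{N-1}L\le2K-2\ln K+C$. This implies $\ln_NL\le\ln K+C$, and the two inequalities together give (\ref{lower}).

For $N=1$ take $K=C\Lambda^2E$ with $C$ so large that $K\ge1$ and (\ref{budget}) holds; this is possible by (\ref{floor}). If $s_1\ge\bar s$, then $K\ge R^2/2\ge cL$. Otherwise $n_1\ge1$ gives $K\ge c\nu/\gamma$, and (\ref{one}) with $x_2=R$ gives $K\ge c\ln\Lambda$. Thus $\Lambda^2E\ge cL$.

Finally, (\ref{floor}) and (\ref{time}) give $E\ge\int h^2ds/s\ge4/(3\Lambda'^2)$ for every control. Combining these results we arrive at the main theorem.

\begin{theorem}
Let $\nu$ and $L$ be given by (\ref{L}), let $\gamma\le\beta\omega_0$, and let $\Lambda\ge\max(\Lambda_0\omega_0,\nu L)$. Then $V_1\asymp\hbar\gamma L/M\Lambda^2$, and for all $N\ge2$
\begin{equation}\label{main}
V_N=\frac{\hbar\gamma}{\pi M\Lambda^2}\Big[\tfrac12\ln_{N-1}L+\ln_NL+O(1)\Big].
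\end{equation}
The constants depend only on $\beta$, and positive pulses suffice. For all values of the parameters and all $N$,
\begin{equation}\label{fl}
V_N\ge\frac{4\hbar\gamma}{3\pi M(\Lambda+2\gamma+2\omega_0)^2}.
\end{equation}
\end{theorem}

For a given oscillator and temperature, and fixed $N\ge2$, this gives
\[
V_N\sim\frac{\hbar\gamma}{2\pi M\Lambda^2}\ln_N\frac\Lambda{\omega_0}\qquad(\Lambda\to\infty).
\]
Let $\ln^*L$ be the least $k$ with $\ln_kL\le1$. Then $\ln^*L+O(1)$ pulses are necessary and sufficient to come within a constant factor of (\ref{fl}). The classical floor, by Theorem 1, takes $\log_3\ln(\Lambda/\gamma)+O(1)$ pulses.

In the sequence (\ref{design}) the last pulse before the observation carries all but a fraction $O(1/X_1)$ of the area. It acts as a lens, as in delta kick cooling (Ammann and Christensen [1997]). The earlier pulses are weak, and suppress the contribution of the noise which entered before them.

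We remark that the exact correlation function matters even for one pulse. The closed formula of Bloch and Rojo [2000] uses a damped cosine in its place. This decays linearly at small times, and would give a minimum of order $\Lambda^{-1}$ instead of $\Lambda^{-2}\ln\Lambda$.

\section{Squeezing and weak dissipation}

In this section we set $\Theta=0$ and drop the condition $\Lambda\ge\nu L$, so that the quality factor $Q=\omega_0/\gamma$ may be arbitrarily large. All constants, including $\Lambda_0$, may now depend on $N$ as well as $\beta$. Let $m$ be the largest integer in $[0,N-1]$ with $\Lambda^{2m}\le Q$, with $m=0$ if $Q<1$. Put
\[
k=N-m,\qquad \tilde Q=Q\Lambda^{-2m}.
\]
Note that $\tilde Q<\Lambda^2$ if $k\ge2$. We shall show that the least value of $\Lambda^2E$ has the order $1+\ln_{k-1}(\tilde Q+\ln\Lambda)$.

\medskip\noindent{\bf The pulse sequence.}
We begin with a zigzag of area at most $\Lambda/2$, with $\sigma\asymp\Lambda$ and final height $H$. After it $h$ is a multiple of $g$. Further pulses will be needed only when $Q>\Lambda$, and then $\gamma\le1$. In this range the first zero $\tau$ of $g$ lies in $[1,\pi/2]$, and $g'(\tau)=-e^{-\gamma\tau/2}$.

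At $s=\tau+4N/\Lambda$ apply a pulse of strength $\gamma+g'/g=\Lambda/4N+O(1)$. It lies between $0$ and $\Lambda/2N$, and it resets $h'/h$ to $-\gamma=g'(0)/g(0)$. So $h$ continues as a translate of $g$, with its amplitude reduced by a factor $O(1/\Lambda)$. This is the pulsed form of the quarter period scheme of Janszky and Adam [1992]. After $m'$ such pulses, (\ref{up}) shows that the second line of (\ref{zig}) is replaced by
\[
CH^2\big(\ln\Lambda+Q\Lambda^{-2m'}\big).
\]

If $k=1$, take the one-pulse zigzag and $m'=m$. If $k\ge2$ and $\tilde Q\le\Lambda$, take the $k$-pulse zigzag (\ref{design}) with $A=\tilde Q+\ln\Lambda$, and $m'=m$. As before we drop pulses if $X_1\le X_*$. In both cases $\Lambda^2E\le C(1+\ln_{k-1}(\tilde Q+\ln\Lambda))$.

If $k\ge2$ and $\tilde Q>\Lambda$, take the zigzag with $k-1$ pulses and $A=\ln\Lambda$, and $m'=m+1$. This gives $\Lambda^2E\le C(1+\ln_{k-1}\Lambda)$, which implies the same bound.

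\medskip\noindent{\bf Optimality.}
Take any control, put $R=\Lambda\theta(s_*)$, and choose $K=C\Lambda^2E\ge1$ with $\int_0^Ry^2dx/x\le K$. It suffices to show that
\begin{equation}\label{goal}
\ln_{k-1}\tilde Q\le CK\qquad\text{and}\qquad\ln_k\Lambda\le CK .
\end{equation}
Let $(s_i,s_{i+1})$ be the first long interval. By (\ref{low}), $K\ge cQ\Lambda^2|v_i|^2$. If $i=0$, this gives (\ref{goal}) at once.

For $i\ge1$ put $\tilde n_j=\Lambda|h(s_j)|+|h'(s_j+)|$, which is comparable to $n_j$ when $s_j\le s_*$. Since $|\lambda_j|\le\Lambda$, the number $\tilde n_j$ bounds both $|h|$ and $|h'|$ at $s_j-$. By (\ref{free1}), $|v|$ loses at most a constant factor over an interval which is not long. Hence $\tilde n_1\ge c$, and $\tilde n_{j+1}\ge c|v_j|\ge c\tilde n_j/\Lambda$ for $1\le j<i$. Therefore
\begin{equation}\label{slow}
K\ge cQ\Lambda^{-2(i-j)}\tilde n_j^2,\qquad 1\le j\le i .
\end{equation}

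For the first part of (\ref{goal}) take $j=\min(k,i)$. Then $i-j\le m$, so $K\ge c\tilde Q\tilde n_j^2$. If $j=1$ we are done. If $j\ge2$ and $s_j<s_*$, then $\tilde Q\le CW_j$ by (\ref{n}). If $j\ge2$ and $s_j\ge s_*$, we count $R$ as the $k$th corner and have $\tilde Q<\Lambda^2\le CW_k$. In both cases (\ref{tower}) applies.

For the second part put $R'=\Lambda^{1/(4N)}$. If $(0,R')$ contains at most $k$ corners, we count $R'$ as corner $k+1$ and (\ref{tower}) applies. Otherwise $m\ge1$, and we take $j=\min(k+1,i)$. Then $i-j\le m-1$ and $\tilde n_j\ge c/P_j\ge c\Lambda^{-1/4}$, so (\ref{slow}) gives $K\ge c\Lambda^{3/2}$. This completes the proof of the following.

\begin{theorem}
Let $\Theta=0$, $\gamma\le\beta\omega_0$ and $\Lambda\ge\Lambda_0\omega_0$. Let $m$ be the largest integer in $[0,N-1]$ with $(\Lambda/\omega_0)^{2m}\le Q$, or $0$ if $Q<1$. Then
\[
V_N\asymp\frac{\hbar\gamma}{M\Lambda^2}
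\Big[1+\ln_{N-1-m}\Big(Q\Big(\frac{\omega_0}\Lambda\Big)^{2m}+\ln\frac\Lambda{\omega_0}\Big)\Big],
\]
where $\Lambda_0$ and the implied constants depend only on $N$ and $\beta$.
\end{theorem}

As $\gamma\to0$ this becomes $(\hbar/M\omega_0)(\omega_0/\Lambda)^{2N}$, the law for the isolated oscillator. As the damping grows, fewer pulses are useful for reducing the initial fluctuations by a power of $\Lambda$. The remaining pulses are then best spent against the zero point noise of the string, and each of them gains a logarithm.

To summarize, we have found the best position squeezing attainable with any number of strong pulses in the Lamb model, and pulse sequences which attain it up to the stated errors. The results concern ideal pulses, open loop control and a string with no frequency cutoff. We have not determined the $O(1)$ term in (\ref{main}), and hence not the exact constant in the floor.

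\bigskip
\noindent{\bf References}
\begin{description}

\item Ammann, H. and N. Christensen [1997] Delta kick cooling: a new method for cooling atoms, {\it Phys. Rev. Lett.} {\bf 78}, 2088.

\item Bloch, A.M. and A.G. Rojo [2000] Control of squeezed states, arXiv preprint, February 2000.

\item Bloch, A.M. and A.G. Rojo [2003] Control of squeezed phonon and spin states, IFAC proceedings.

\item Ford, G.W., J.T. Lewis and R.F. O'Connell [1988] Quantum Langevin equation, {\it Phys. Rev. A} {\bf 37}, 4419.

\item Galve, F. and E. Lutz [2009] Nonequilibrium thermodynamic analysis of squeezing, {\it Phys. Rev. A} {\bf 79}, 055804; arXiv:0811.2938.

\item Garrett, G.A., A.G. Rojo, A.K. Sood, J.F. Whitaker and R. Merlin [1997] Vacuum squeezing of solids: macroscopic quantum states driven by light pulses, {\it Science} {\bf 275}, 1638--1640.

\item Janszky, J. and P. Adam [1992] Strong squeezing by repeated frequency jumps, {\it Phys. Rev. A} {\bf 46}, 6091.

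\item Lamb, H. [1900] On a peculiarity of the wave-system due to the free vibrations of a nucleus in an extended medium, {\it Proc. London Math. Soc.} {\bf 32}, 208--211.

\item Leibscher, M. and I.Sh. Averbukh [2002] Squeezing of atoms in a pulsed optical lattice, arXiv:quant-ph/0201089.

\item Marocco, G., D.C. Moore and D. Carney [2026] Three-dimensional squeezing of optically levitated nanospheres, arXiv:2601.22283.

\item Massel, F. [2026] Quantum limits on squeezing, arXiv:2604.22500.

\item Odajima, H., R. Honma, A. Dechant and T. Van Vu [2026] Fundamental limit on cooling underdamped particles, arXiv:2612.38915.

\item Schmidt, R., A. Negretti, J. Ankerhold, T. Calarco and J.T. Stockburger [2011] Optimal control of open quantum systems: cooperative effects of driving and dissipation, {\it Phys. Rev. Lett.} {\bf 107}, 130404.

\item Zerbe, C. and P. H\"anggi [1995] Brownian parametric quantum oscillator with dissipation, {\it Phys. Rev. E} {\bf 52}, 1533.

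\end{description}

\end{document}
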